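\documentclass{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Rec}{\operatorname{Rec}}
\newcommand{\Idl}{\operatorname{Idl}}
\newcommand{\Clop}{\operatorname{Clop}}
\newcommand{\ClopD}{\operatorname{ClopD}}
\newcommand{\bs}{\backslash}
\newcommand{\ov}{\overline}
\newcommand{\tri}{\vartriangleleft}

\begin{document}

\title{Topological algebras as dual spaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Gehrke's theorem that the topological algebras on Boolean spaces are exactly the extended Stone duals of the Boolean residuation algebras that preserve joins at primes. The proof rests on one formula, which writes the preimage of a clopen set under a dual operation as a union of boxes. Continuity is immediate from this formula, and a pointwise reading of it gives the criterion on joins. We treat all arities at once, include the versions for Priestley spaces and for profinite completions, and assume no duality theory for additional operations. The formula also shows that preserving joins at primes is not a first-order property, which answers a question of Gehrke.
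\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Stone \cite{Stone} represented Boolean algebras by topological spaces, and Priestley \cite{Priestley} represented distributive lattices by ordered ones. In the extended form of these dualities, which goes back to J\'onsson and Tarski \cite{JT} and to Goldblatt \cite{Goldblatt}, an operation on the lattice is recorded by a relation on the space. The Boolean spaces of automata theory come with operations instead. The space dual to the regular languages underlies the free profinite monoid \cite{Almeida,Pippenger}, and Gehrke, Grigorieff, and Pin \cite{GGP} found that its multiplication is the relation dual to residuation of languages.

Gehrke \cite{Gehrke} proved that this is a general phenomenon. Every topological algebra on a Boolean or Priestley space is the extended dual of a residuation algebra. In the Boolean case, the residuation algebras that occur are exactly those that preserve joins at primes. In particular, the profinite completion of any algebra is dual to its algebra of recognizable subsets. The purpose of this paper is to give a simpler proof of these results.

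The argument in \cite{Gehrke} has two separate parts.\footnote{We cite \cite{Gehrke} by the numbering of its arXiv version of September 2013.} The first, Proposition~3.3, compares continuity with Goldblatt's topological conditions on dual relations. It uses closed graphs, down-sets of closed sets, projections along compact factors, and a two-stage construction of neighbourhoods. The second, Proposition~3.15, characterizes functionality by a cycle of three implications, one of which is a further compactness argument. Fussner and Palmigiano \cite{FP} corrected this second part and simplified one implication by means of canonical extensions, keeping the cycle and the compactness argument. A textbook account appears in \cite[Chapter~8]{GvG}; our detailed comparison is with \cite{Gehrke} and \cite{FP} only. Lenke, Urbat, and Milius \cite{LUM} give a categorical treatment for profinite ordered monoids.

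We avoid the topological conditions on relations altogether. In the binary case, to say that the dual relation is given by an operation $f$ is to say that
\[
f^{-1}(\eta(c))=\bigcup\{\eta(a)\times\eta(b)\mid b\leq a\bs c\}
\]
for every $c$, where $\eta$ is the Stone embedding. The right-hand side is open, so on a Boolean space $f$ is continuous. Conversely, a continuous $f$ satisfies the formula because an open set is the union of the clopen boxes inside it. The cycle of implications is replaced by the single identity \eqref{eq:chi}. In the Boolean theorem, compactness is needed just once beyond Stone duality itself, to see that the residuals of clopen sets are clopen.

The ingredients have precedents. The filter $P(\ov x)$ used below is Gehrke's product of filters \cite[Proposition~3.14]{Gehrke}. One direction of our use of \eqref{eq:chi} is the last step in the proof of \cite[Proposition~3.1]{FP}; we observe that this step can be reversed, which makes the rest of that proof unnecessary. Finite unions of boxes and their sections are used by Almeida and Kl\'ima, see \cite{AK1} and \cite[Proposition~2.1]{AK2}, and the former also underlie the bialgebras of \cite[Section~8.4]{RS}. For binary operations, Lemma~\ref{lem:enlarge} is the Galois closure argument in the proof of \cite[Theorem~3.25]{Gehrke}, a theorem credited there to Dekkers.

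Section~\ref{sec:prelim} fixes the definitions and states the facts about distributive lattices that we assume. Section~\ref{sec:main} proves the main result, Theorem~\ref{thm:main}, and then characterizes the duals of Priestley topological algebras. Section~\ref{sec:appl} treats profinite completions and the question of first-order definability.

\section{Preliminaries on duality}\label{sec:prelim}

All lattices are bounded and distributive, and sublattices contain the bounds. Finite joins and meets include the empty ones. Filters and ideals are non-empty and may be improper, but prime filters are proper.

\subsection{Stone and Priestley duality}

Let $X_D$ be the set of prime filters of a lattice $D$, ordered by reverse inclusion, and put $\eta(a)=\{x\in X_D\mid a\in x\}$. The sets $\eta(a)$ and their complements generate a topology that makes $X_D$ a \emph{Priestley space}: it is compact, and whenever $x\nleq y$ some clopen down-set contains $y$ but not $x$. We write $\Clop(X)$ and $\ClopD(X)$ for the lattices of clopen sets and of clopen down-sets of $X$. We use the following classical facts, for which see \cite[Chapters~10 and~11]{DP}.

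\begin{enumerate}
\item[(D1)] The map $\eta:D\to\ClopD(X_D)$ is an isomorphism. Any Priestley space $X$ is isomorphic to $X_{\ClopD(X)}$ via $x\mapsto\{U\mid x\in U\}$. Boolean algebras correspond to trivially ordered Priestley spaces, that is, to Boolean spaces. If $D$ is a sublattice of $E$, then $y\mapsto y\cap D$ is a continuous surjection $X_E\to X_D$.
\item[(D2)] A filter disjoint from an ideal extends to a prime filter disjoint from that ideal. Hence a filter is determined by the prime filters containing it, and an ideal by the prime filters meeting it.
\end{enumerate}

Let $\Idl(D)$ be the lattice of ideals of $D$. For a filter $F$, define $\chi_F:\Idl(D)\to\{0,1\}$ by $\chi_F(I)=1$ if and only if $F$ meets $I$. The definition of a prime filter can be restated as follows.

\begin{enumerate}
\item[(D3)] $F$ is prime if and only if $\chi_F$ preserves finite joins, and if and only if it preserves finite joins of principal ideals.
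\end{enumerate}

\subsection{Residuation algebras and their duals}

Fix an operational type $\tau$. Constants have no residuals and are simply distinguished points of the space, so we take all arities to be positive. Every argument below concerns one symbol at a time, and $n$ denotes its arity. For an $n$-tuple $\ov a$, let $\ov a^{\,i}$ be the tuple obtained by deleting the $i$th entry. For a tuple $\ov x$ of sets, let $\Pi\ov x$ be their Cartesian product.

\begin{definition}
A \emph{residuation algebra} is a lattice $D$ with operations $r_1,\dots,r_n:D^{n-1}\times D\to D$ for each $n$-ary symbol of $\tau$. They are required to preserve finite meets in the last argument, and for all $\ov a\in D^n$ and $c\in D$ the $n$ inequalities
\[
a_i\leq r_i(\ov a^{\,i},c)\qquad(1\leq i\leq n)
\]
are required to be equivalent. We write $\ov a\tri c$ when they hold. A \emph{residuation ideal} of $D$ is a sublattice $C$ such that $r_i(\ov b,c)\in C$ for all $i$, all $c\in C$, and all $\ov b\in D^{n-1}$.
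\end{definition}

For $n=2$ one writes $r_2(a,c)=a\bs c$ and $r_1(b,c)=c/b$. The definition shows that $\{c\mid\ov a\tri c\}$ is a filter, and that $\ov a\tri c$ is preserved when entries of $\ov a$ are decreased. In particular, each $r_i$ reverses order in its first $n-1$ arguments.

The basic example is the power set $\mathcal P(A)$ of an algebra $A$. For a basic operation $f$ of $A$ we put
\[
r_i(\ov S^{\,i},C)=\{t\in A\mid f(s_1,\dots,s_{i-1},t,s_{i+1},\dots,s_n)\in C\text{ whenever }s_j\in S_j,\ j\neq i\},
\]
so that $\ov S\tri C$ means $f[\Pi\ov S]\subseteq C$.

The \emph{extended dual} of a residuation algebra $D$ is the space $X_D$ with, for each symbol, the relation $R\subseteq X_D^n\times X_D$ given by
\[
R(\ov x,z)\iff P(\ov x)\subseteq z,\qquad\text{where}\quad
P(\ov x)=\{c\mid \ov a\tri c\text{ for some }\ov a\in\Pi\ov x\}.
\]
For $n=2$ this is the usual condition, namely that $a\in x_1$ and $c\notin z$ imply $a\bs c\notin x_2$. The set $P(\ov x)$ is a filter: it is an up-set containing $1$, and $\ov a\tri c$ and $\ov b\tri d$ imply $\ov a\wedge\ov b\tri c\wedge d$.

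The relation $R$ is \emph{functional}, with operation $f:X_D^n\to X_D$, if $R(\ov x,z)$ is equivalent to $z\leq f(\ov x)$. For Boolean $D$ this says that $R$ is the graph of $f$. When all the relations are functional, we identify the extended dual with the resulting algebra on $X_D$. A \emph{Priestley topological algebra} is a Priestley space with continuous, order preserving operations. It is a \emph{Boolean-topological algebra} if its order is trivial.

\section{Topological algebras as dual spaces}\label{sec:main}

We first pass from residuals to operations, and then from operations to residuals. The main theorem is the conjunction of these two steps.

\subsection{Functional relations and joins at primes}

Throughout this subsection, $D$ is a residuation algebra and $X=X_D$.

\begin{lemma}\label{lem:box}
For a map $f:X^n\to X$ the following are equivalent:
\begin{enumerate}
\item $R$ is functional with operation $f$;
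\item $f(\ov x)=P(\ov x)$ for all $\ov x\in X^n$;
\item for all $c\in D$,
\begin{equation}\label{eq:box}
f^{-1}(\eta(c))=\bigcup_{\ov a\,\tri\,c}\eta(a_1)\times\dots\times\eta(a_n).
\end{equation}
\end{enumerate}
Such an $f$ is order preserving, and it is continuous if $D$ is Boolean.
\end{lemma}

\begin{proof}
Condition (1) says that $f(\ov x)$ and $P(\ov x)$ lie in the same prime filters, which is (2) by (D2). The two sides of \eqref{eq:box} are $\{\ov x\mid c\in f(\ov x)\}$ and $\{\ov x\mid c\in P(\ov x)\}$, so (2) is equivalent to (3). Finally, $P$ preserves inclusions, the right-hand side of \eqref{eq:box} is open, and for Boolean $D$ the sets $\eta(c)$ form a basis.
\end{proof}

For $\ov u\in X^{n-1}$ and $I\in\Idl(D)$, let $\ov u\bs I$ be the down-set generated by the elements $r_n(\ov a,c)$ with $\ov a\in\Pi\ov u$ and $c\in I$. These elements form a directed set, so $\ov u\bs I$ is an ideal.

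\begin{proposition}\label{prop:jpp}
The following are equivalent:
\begin{enumerate}
\item $R$ is functional;
\item $P(\ov x)$ is prime for all $\ov x\in X^n$;
\item for all $\ov u\in X^{n-1}$, the map $I\mapsto\ov u\bs I$ preserves finite joins;
\item for all $\ov u\in X^{n-1}$, this map preserves finite joins of principal ideals.
\end{enumerate}
\end{proposition}

\begin{proof}
Lemma~\ref{lem:box} shows that (1) and (2) are equivalent. For every $y\in X$ we have
\begin{equation}\label{eq:chi}
\chi_y(\ov u\bs I)=\chi_{P(\ov u,y)}(I),
\end{equation}
since each side is $1$ exactly when $r_n(\ov a,c)\in y$ for some $\ov a\in\Pi\ov u$ and $c\in I$. The maps $\chi_y$ preserve finite joins by (D3) and separate ideals by (D2). So $I\mapsto\ov u\bs I$ preserves a given finite join if and only if every $\chi_{P(\ov u,y)}$ does. By (D3), each of (3) and (4) is therefore equivalent to (2).
\end{proof}

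\begin{definition}
We say that $D$ \emph{preserves joins at primes} if these conditions hold for every symbol of $\tau$.
\end{definition}

\begin{remark}
Written out, (4) says that for all $\ov u\in X^{n-1}$, $\ov a\in\Pi\ov u$, and $b,c\in D$, we have $r_n(\ov a,0)=0$ and there is $\ov a'\in\Pi\ov u$ with
\[
r_n(\ov a,b\vee c)\leq r_n(\ov a',b)\vee r_n(\ov a',c).
\]
This is the elementwise condition of \cite[Proposition~3.15]{Gehrke}, with the empty join added. The addition is necessary for that proposition, since binary joins alone only make the dual operation a partial one \cite{FP}.

Note also that this subsection uses only $r_n$, together with the fact that $\ov a\tri c$ is preserved when $\ov a$ decreases. So, as in \cite[Corollary~3.4]{Gehrke}, an operation on a Boolean space is continuous as soon as its graph is dual to a single residual.
\end{remark}

\subsection{The residuation algebra of a topological algebra}

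\begin{lemma}\label{lem:sections}
If $X$ is a Priestley topological algebra, then $\ClopD(X)$ is a residuation ideal of $\mathcal P(X)$.
\end{lemma}

\begin{proof}
Let $f$ be a basic operation and $C\in\ClopD(X)$. The clopen down-set $f^{-1}(C)\subseteq X^n$ is, by compactness, a finite union of boxes with clopen sides. Each of its sections in the $i$th direction is a union of $i$th sides of some of these boxes. So there are only finitely many such sections, and each is a clopen down-set. Any residual $r_i(\ov S^{\,i},C)$ is by definition an intersection of them.
\end{proof}

The next lemma is needed only when the order is non-trivial.

\begin{lemma}\label{lem:enlarge}
Let $D$ be a residuation ideal of $E$. If $\ov a\in E^n$, $c\in D$, and $\ov a\tri c$, then there is $\ov b\in D^n$ with $\ov a\leq\ov b$ and $\ov b\tri c$.
\end{lemma}

\begin{proof}
Start with $\ov b=\ov a$ and, for $i=1,\dots,n$ in turn, replace $b_i$ by $r_i(\ov b^{\,i},c)$. The new entry lies in $D$ and above the old one, and $\ov b\tri c$ still holds.
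\end{proof}

\begin{theorem}\label{thm:main}
Every Priestley topological algebra $X$ is the extended dual of the residuation algebra $\ClopD(X)$. Up to isomorphism, the following classes coincide:
\begin{enumerate}
\item the Boolean-topological algebras;
\item the extended duals of Boolean residuation algebras whose dual relations are functional;
\item the extended duals of Boolean residuation algebras that preserve joins at primes.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:sections}, $\ClopD(X)$ is a residuation algebra, and by (D1) we may identify its prime filters with the points of $X$. For a basic operation $f$, formula \eqref{eq:box} then says that, for $C\in\ClopD(X)$, the set $f^{-1}(C)$ is the union of the boxes of clopen down-sets that it contains. In the Boolean case this holds because $f^{-1}(C)$ is open. In general, if $f(\ov x)\in C$, apply Lemma~\ref{lem:enlarge} to $(\{x_1\},\dots,\{x_n\})\tri C$ in $\mathcal P(X)$. Lemma~\ref{lem:box} now gives the first assertion.

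In particular, class (1) is contained in class (2). The reverse inclusion is the last statement of Lemma~\ref{lem:box}, and classes (2) and (3) agree by Proposition~\ref{prop:jpp}.
\end{proof}

\subsection{Residuation ideals and Priestley topological algebras}

For a non-Boolean lattice, functional dual relations need not give continuous operations \cite[Example~3.12]{Gehrke}. The characterization in that setting is \cite[Corollary~3.30]{Gehrke}, and it follows from the same lemmas.

\begin{theorem}\label{thm:priestley}
Up to isomorphism, the Priestley topological algebras are the extended duals of the residuation ideals of Boolean residuation algebras that preserve joins at primes.
\end{theorem}

\begin{proof}
Let $X$ be a Priestley topological algebra. Theorem~\ref{thm:main}, applied to $X$ with its order forgotten, shows that $\Clop(X)$ is a residuation algebra with functional dual relations. By Lemma~\ref{lem:sections}, $\ClopD(X)$ is a residuation ideal of it, and $X$ is the dual of $\ClopD(X)$.

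Conversely, let $D$ be a residuation ideal of a Boolean residuation algebra $B$ that preserves joins at primes. Let $f$ be a basic operation of $X_B$, and let $q:X_B\to X_D$ be the continuous surjection $y\mapsto y\cap D$. By Lemma~\ref{lem:enlarge},
\[
P_D(q(y_1),\dots,q(y_n))=P_B(\ov y)\cap D=q(f(\ov y)).
\]
So $P_D$ takes prime values, and it is an order preserving operation on $X_D$ with $P_D\circ q^n=q\circ f$. As a continuous surjection of compact Hausdorff spaces, $q^n$ is a quotient map. Hence $P_D$ is continuous.
\end{proof}

That a residuation algebra can be recovered from its extended dual is part of the general theory \cite{JT,Goldblatt}, and we have not used it. We include the standard argument, so that the correspondences above are seen to be one-to-one on isomorphism classes.

\begin{proposition}
If the extended dual $X$ of $D$ is a Priestley topological algebra, then $\eta:D\to\ClopD(X)$ is an isomorphism of residuation algebras.
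\end{proposition}

\begin{proof}
The order and the relation $\tri$ determine the residuals, so it suffices to show that $\eta$ preserves and reflects $\tri$. It preserves $\tri$ by \eqref{eq:box}. Suppose that $\ov a\tri c$ fails, and put $F_i={\uparrow}a_i$. Then no $\ov b\in\Pi\ov F$ satisfies $\ov b\tri c$. Equivalently, for any one $i$, the filter $F_i$ misses the ideal generated by the directed set $\{r_i(\ov d,c)\mid\ov d\in\Pi\ov F^{\,i}\}$. By (D2) we can therefore enlarge $F_1,\dots,F_n$ in turn to prime filters while keeping this property. The result is a point $\ov x\in\eta(a_1)\times\dots\times\eta(a_n)$ with $f(\ov x)=P(\ov x)\notin\eta(c)$.
\end{proof}

\section{Profinite completions and definability}\label{sec:appl}

We end with two consequences. The first is \cite[Theorem~4.5]{Gehrke}, which we obtain without studying inverse limits of relational spaces. The second concerns the logical form of preserving joins at primes.

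\subsection{Recognizable subsets}

Let $A$ be an algebra. A subset of $A$ is \emph{recognizable} if it is a union of classes of some congruence $\theta$ of finite index. These subsets form a Boolean algebra $\Rec(A)$. The \emph{profinite completion} $\widehat A$ is the inverse limit of the finite quotients $A/\theta$. It is a Boolean-topological algebra, and the canonical homomorphism $e:A\to\widehat A$ has dense image.

\begin{theorem}
$\Rec(A)$ is a residuation subalgebra of $\mathcal P(A)$, and its extended dual is $\widehat A$.
\end{theorem}

\begin{proof}
By compactness and directedness, the clopen subsets of $\widehat A$ are the preimages of subsets of the quotients $A/\theta$. So $e^{-1}$ maps $\Clop(\widehat A)$ onto $\Rec(A)$, and it is injective by density. In view of Theorem~\ref{thm:main}, it remains to show that $e^{-1}$ preserves the residuals. To ease notation we consider $r_n$.

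Let $U_1,\dots,U_{n-1},C$ be clopen and let $t\in A$. The set
\[
W=\{\ov s\in\Pi\ov U\mid f(\ov s,e(t))\notin C\}
\]
is open in $\widehat A^{\,n-1}$. We have $e(t)\in r_n(\ov U,C)$ if and only if $W$ is empty. We have $t\in r_n(e^{-1}U_1,\dots,e^{-1}U_{n-1},e^{-1}C)$ if and only if $W$ misses $e[A]^{n-1}$. By density these conditions agree.
\end{proof}

\subsection{Preserving joins at primes is not first order}

Gehrke asked whether preserving joins at primes is a first-order property \cite[Section~3.2]{Gehrke}. Fussner and Palmigiano \cite{FP} used $\mathcal P(\Z/3\Z)$ to exclude universal sentences and left the general question open. We know of no earlier answer to it.

\begin{theorem}
For a single binary symbol, the class of Boolean residuation algebras that preserve joins at primes is not closed under ultraproducts. Hence no set of first-order sentences defines this property.
\end{theorem}

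\begin{proof}
The algebra $B_k=\mathcal P(\Z/k\Z)$ is dual to the finite discrete algebra $(\Z/k\Z,+)$, so it preserves joins at primes. It has $k$ atoms, and the element $c=\{0\}$ has two first-order properties:
\begin{enumerate}
\item if $a,b\neq0$ and $(a,b)\tri c$, then $a$ and $b$ are atoms;
\item for every atom $a$ there is an atom $b$ with $(a,b)\tri c$.
\end{enumerate}
By \L o\'s's theorem, a non-principal ultraproduct $B$ of the $B_k$ is a Boolean residuation algebra with infinitely many atoms and with an element $c$ satisfying (1) and (2). For this $c$, the right-hand side of \eqref{eq:box} is an infinite set of isolated points of $X_B^2$, so it is not compact. If $B$ preserved joins at primes, this set would be the preimage of $\eta(c)$ under a continuous map, and hence compact.
\end{proof}

The sentence $\forall a\,(a\neq0\Rightarrow a\bs0=0)$ holds in each $B_k$ and thus in $B$. The failure in $B$ therefore occurs at a binary join, so the theorem also applies to the partial notion of functionality considered in \cite{FP}.

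\end{document}
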